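\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Zx}{\mathbb Z}
\newcommand{\Qx}{\mathbb Q}
\newcommand{\Os}{\mathscr O}
\newcommand{\Es}{\mathscr E}
\newcommand{\Dd}{\mathbf D}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\Db}{\overline{\mathbf D}}
\newcommand{\MF}{\widehat{\mathrm{MF}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assertion}[thm]{Assertion}

\title{McKay correspondence for minimal Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the McKay correspondence for Landau-Ginzburg models in every
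dimension and for every crepant resolution, provided that the superpotential
has a simple singularity. No derived McKay equivalence is assumed for the
resolution. For a finite rotation group we deduce that the invariant quadric
has only nodes on any crepant resolution, as many as there are irreducible
spin representations of the group.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the McKay correspondence for Landau-Ginzburg models in
situations where the derived McKay correspondence is not available. We first
recall the problem.

Let $G\subset\SL(n,\Cx)$ be a finite group acting on $M=\Cx^n$, and let
$\tau\colon Y\to X=M/G$ be a crepant resolution. M.~Reid conjectured that the
bounded derived category $\Dd(Y)$ is equivalent to the equivariant derived
category $\Dd^G(M)$. Bridgeland, King and Reid \cite{BKR} proved this for the
$G$-Hilbert scheme when $\dim Y\times_XY\le n+1$, which covers $n\le3$. The
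symplectic case is due to Bezrukavnikov and Kaledin \cite{BK}, and the case of
projective resolutions for abelian groups to Kawamata \cite{Ka}. The general
conjecture is open.

Now choose an invariant polynomial $f$ on $M$, and let $g$ be the function it
induces on $Y$. Write $M_t=f^{-1}(t)$ and $Y_t=g^{-1}(t)$. The D-branes of the
two models form the categories of singularities $\Dd^G_{\Sg}(M_0)$ and
$\Dd_{\Sg}(Y_0)$. We denote their Karoubi closures by a bar.
A.~Quintero V\'elez proposed the following \cite[Assertion~1.2]{QV}.

\begin{assertion}\label{assertion}
The Landau-Ginzburg model $(Y,g)$ and the Landau-Ginzburg orbifold $(M,f)$
have equivalent categories of D-branes.
\end{assertion}

He deduced it, for isolated quotient singularities and the $G$-Hilbert scheme,
from the assumption that the universal family defines a derived equivalence.
Related results are due to Mehrotra \cite{Me}, and Baranovsky and Pecharich
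\cite{BP} treated general Fourier-Mukai equivalences. All these arguments
start from the derived McKay correspondence, and it is asked in \cite{QV} how
far the assertion really depends on it. Our main result is the following.

\begin{thm}\label{main}
Let $G\subset\SL(n,\Cx)$ be finite and let $Y\to M/G$ be any crepant
resolution by a smooth variety, projective or not. Suppose that the only
singular point of $M_0$ is the origin, and that $f$ has a simple singularity
there, with Coxeter number $h$. Then $Y_0$ has finitely many singular points,
all of them simple with Coxeter number $h$, and there is an equivalence of
triangulated categories
$$\Db_{\Sg}(Y_0)\cong\Db^G_{\Sg}(M_0).$$
\end{thm}

Simple singularities are those of type $A$, $D$ or $E$, including the
nondegenerate critical point $A_1$. In physical terms the theorem covers all
orbifolds of massive and of minimal models. The action need not be free
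outside the origin. When $G\subset\SO(n,\Cx)$, a general invariant polynomial
vanishing to second order at the origin is nondegenerate there. In this case we
obtain a statement close to McKay's original observation: the singular points
of $Y_0$ are nodes, and they are counted by the irreducible spin
representations of $G$ (Corollary~\ref{spin}).

The theorem falls short of Assertion~\ref{assertion} in full. It says nothing
about superpotentials that are not simple, and its hypothesis forces $G$ to
preserve a nondegenerate quadratic form. The equivalence is obtained by
identifying both sides, and we do not construct a Fourier-Mukai kernel for it.

The proof has three steps. Kn\"orrer periodicity and Clifford theory split the
orbifold category into pieces to which \cite{BKR} applies. Next, the graph of
$Y\dashrightarrow M/G$ defines functors which need not be equivalences, but
whose composition contains the identity as a summand. This forces the critical
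points of $g$ to be isolated. Finally, their types are read off from the
monodromy, which is computed with Batyrev's theorem on orbifold Euler numbers
\cite{Ba}. The second step is in the spirit of the orbifold equivalences of
Carqueville and Runkel \cite{CR}. Ionov \cite{Io} obtained such equivalences
from the derived McKay correspondence.

\section{The physical argument}
This section is heuristic and is not used in the proofs.

A weighted homogeneous superpotential with weights $r_1,\dots,r_n$ defines a
superconformal theory of central charge $\hat c=n-2\sum r_i$. Gauging $G$ does
not change $\hat c$. Passing to a crepant resolution should not change it
either, since $\sum r_i$ is the weight of the volume form. If $\hat c<1$, both
theories should therefore be direct sums of minimal models with the same
central charge $1-2/h$. In particular $g$ should have no critical curves.

It remains to count the summands. Suppose that $f$ is a nondegenerate quadratic
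form. There is a single vacuum, at which $G$ is unbroken. The boundary fermions
generate a Clifford algebra, so $G$ acts on a D-brane through its spin double
cover, and the theory splits according to the irreducible spin representations.
On $Y$ no gauge group is left. Each of these representations should thus
reappear as a separate massive vacuum.

\section{Triangulated categories of singularities}\label{sec-sg}
We collect the results that we need. Let $W_0$ be the zero fiber of a nonzero
regular function $w$ on a smooth variety $W$. The category $\Dd_{\Sg}(W_0)$ is
the quotient of $\Dd(W_0)$ by the perfect complexes. For a power series $w$
with an isolated critical point, invariant under a finite linear group $H$, let
$\MF^H(w)$ be the homotopy category of equivariant matrix factorizations over
the power series ring. It is Karoubi closed.

\begin{enumerate}
\item[(a)] If the singular locus of $W_0$ is complete, the morphism spaces of
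$\Dd_{\Sg}(W_0)$ are finite-dimensional \cite{O1}. Hence $\Db_{\Sg}(W_0)$ is a
Krull-Schmidt category.
\item[(b)] If $W_0$ has finitely many singular points $y$, and $w_y$ is the
Taylor series of $w$ at $y$, then $\Db_{\Sg}(W_0)\cong\bigoplus_y\MF(w_y)$
\cite{O2,Dy}.
\item[(c)] Tensoring with the rank one factorization $(a,b)$ of $ab$ gives an
equivalence $\MF(w)\cong\MF(w+ab)$. If $w$ is simple, then $\MF(w)$ has
finitely many indecomposable objects \cite{Kn}.
\end{enumerate}

Equivariant morphisms are the invariants in the ordinary morphism spaces, and
every equivariant factorization is a summand of an induced one. So the
completion functor in (b) and the tensor functor in (c) remain fully faithful,
and essentially surjective up to summands, in the presence of a finite group.
Together with \cite[Theorem~7.3]{QV} this gives
\begin{equation}\label{complete}
\Db^G_{\Sg}(M_0)\cong\MF^G(f)
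\end{equation}
when the origin is the only singular point of $M_0$. We also use the known
case of Assertion~\ref{assertion}.

\begin{enumerate}
\item[(d)] If the fixed subspace $M^G$ has codimension at most three, the
$G$-Hilbert scheme is a crepant resolution $Y$, and
$\Dd_{\Sg}(Y_0)\cong\Dd^G_{\Sg}(M_0)$ \cite{BKR,QV,BP}.
\end{enumerate}

Finally we recall some singularity theory.

\begin{enumerate}
\item[(e)] Let $w$ be a germ in $n$ variables with an isolated critical point,
such that $\xi w=w$ for some vector field $\xi$. In suitable coordinates $w$ is
weighted homogeneous of degree one, with rational weights
$r_i\in(0,\frac12]$ \cite{S1}. It is simple if and only if
$n-2\sum r_i<1$, and then $n-2\sum r_i=1-2/h$ \cite{S2}. In that case the
monodromy on the vanishing cohomology has eigenvalues
$(-1)^{n-1}\exp(2\pi i m_j/h)$, where the $m_j$ are the exponents of the root
system \cite{AGV}.
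\end{enumerate}

The partial derivatives of such a germ form a regular sequence. Therefore two
vector fields satisfying $\xi w=w$ differ by a field of the form
\begin{equation}\label{koszul}
\sum_{i,j}a_{ij}(\partial_iw)\partial_j,\qquad a_{ij}=-a_{ji}.
\end{equation}
This field vanishes at the critical point. Its linear part is the product of a
skew and a symmetric matrix, so it has trace zero. If $w$ has order at least
three, the linear part is zero.

\section{Orbifold categories}\label{sec-orb}
Throughout this section $f$ is invariant and has a simple singularity at the
origin. We call an invariant polynomial $w$ \emph{homogeneous} if $\xi w=w$ for
an invariant diagonalizable linear vector field $\xi$ with rational eigenvalues
in $(0,\frac12]$.

\begin{lem}\label{normal}
There are an invariant decomposition $M=N_0\oplus Q_0$ with $\dim N_0\le2$, and
an equivariant formal automorphism $\varphi$ tangent to the identity, such that
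$$f\circ\varphi=f_0+q_0.$$
Here $q_0$ is a nondegenerate quadratic form on $Q_0$, and $f_0$ is a
homogeneous polynomial on $N_0$ of order at least three.
\end{lem}

\begin{proof}
Let $N_0$ be the kernel of the Hessian and $Q_0$ an invariant complement. A
simple singularity has corank at most two. Let $q_0$ be the quadratic part of
$f$. An invariant form of degree at least three that vanishes on $N_0$ can be
written as $\theta(q_0)$ for a vector field $\theta$, which we may average over
$G$. Removing such terms degree by degree, we arrive at $f_0+q_0$ with $f_0$ a
power series on $N_0$.

Suppose $N_0\ne0$. The series $f_0$ is simple, so it has an Euler field. Let
$\xi$ be the average of this field over $G$. Then $\xi f_0=f_0$, and by
\eqref{koszul} the linear part has not changed. The semisimple part $\xi_s$ of
$\xi$, acting on the power series ring, is again an invariant derivation with
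$\xi_sf_0=f_0$. Choose a complement to $\mathfrak m^2$ in the maximal ideal
$\mathfrak m$ that is stable under $G$ and $\xi_s$. It provides the required
coordinates.
\end{proof}

For the rest of the section let $f=f_0+q_0$. Let $\Gamma$ be the image of $G$
in $\GL(N_0)$ and let $K$ be the kernel. The character $\delta=\det Q_0$ has
order at most two, and it equals $\det N_0$ because $G\subset\SL(M)$.

\begin{lem}\label{gamma}
The group $\Gamma$ is isomorphic to a subgroup of $S_3$. In particular, its
abelian subgroups are cyclic, and $H^2(\Gamma',\Cx^\times)=0$ for every
subgroup $\Gamma'$.
\end{lem}

\begin{proof}
All elements of $\Gamma$ have determinant $\pm1$, which settles the case
$\dim N_0\le1$. Otherwise the cubic part of $f_0$ is $x^3+y^3$, $x^2y$ or $x^3$
in suitable linear coordinates. The symmetries of $x^3+y^3$ of determinant
$\pm1$ form $S_3$. Those of $x^2y$ are $(x,y)\mapsto(\pm x,y)$. In the last
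case the type is $E$ and the two weights are distinct, so $\Gamma$ is diagonal.
It fixes $x^3$ and one of $y^4$, $xy^3$, $y^5$, which leaves at most
$(x,y)\mapsto(x,\pm y)$.
\end{proof}

In each case $N_0$ is an orthogonal representation. This justifies the remark
on $G$ made in the introduction.

We now move the massive fields into a representation of a special orthogonal
group. Let $L$ be the sum of $\delta$ and two or three trivial representations,
chosen so that $\dim Q_0+\dim L$ is even. Let $\ell$ be an invariant
nondegenerate quadratic form on $L$, and put
$$N=N_0\oplus L,\quad u=f_0-\ell,\qquad Q=Q_0\oplus L,\quad q=q_0+\ell .$$
Then $G$ acts on $Q$ through $\SO(Q)$ and on $N$ through
$\Gamma\subset\SL(N)$. The subspace $N^\Gamma$ has codimension at most three.
Moreover $\dim N\ge3$, $\dim N\equiv n \pmod 2$, and $u$ is homogeneous and
simple with Coxeter number $h$.

Let $\widetilde G$ and $\widetilde K$ be the double covers of $G$ and $K$
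induced by $\Spin(Q)\to\SO(Q)$. A \emph{spin representation} is one in which
the nontrivial element of the kernel acts as $-1$. The group $\Gamma$ permutes
the set $I$ of irreducible spin representations of $\widetilde K$. We write
$\Gamma_\rho$ for the stabilizer of $\rho\in I$.

\begin{prop}\label{split}
There is an equivalence
$\MF^G(f)\cong\bigoplus_{\rho\in I/\Gamma}\MF^{\Gamma_\rho}(u)$.
\end{prop}

\begin{proof}
The quadratic space $(L,-\ell)\oplus(L,\ell)$ is equivariantly isomorphic to
$L\oplus L^*$ with its natural pairing. The Koszul factorization of this
pairing is $G$-equivariant, so (c) gives $\MF^G(f)\cong\MF^G(u+q)$.

Clifford multiplication between the two half-spin modules is a
$\Spin(Q)$-equivariant factorization of $q$. If the group action is forgotten,
it is a tensor product of rank one factorizations as in (c). Tensoring with it
therefore identifies $\MF^G(u+q)$ with the category of
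$\widetilde G$-equivariant factorizations of $u$ on which the kernel of
$\widetilde G\to G$ acts by the sign character. (Compare \cite{Te} for this
twisted form of Kn\"orrer periodicity.)

Since $\widetilde K$ acts trivially on $N$, such a factorization is the sum of
its $\rho$-isotypic parts for $\rho\in I$. It is determined by one part from
each orbit, together with the action of the stabilizer $\widetilde G_\rho$. The
obstruction to extending $\rho$ to $\widetilde G_\rho$ lies in
$H^2(\Gamma_\rho,\Cx^\times)=0$. Once an extension is chosen, the functor
$\operatorname{Hom}_{\widetilde K}(\rho,-)$ identifies the category of
$\rho$-isotypic parts with $\MF^{\Gamma_\rho}(u)$.
\end{proof}

\section{Critical points on a crepant resolution}\label{sec-crit}
Let $\omega$ be the standard volume form on $M$. Crepancy means that it induces
a nowhere vanishing form $\omega_Y$ on $Y$. The morphism $\tau$ is an
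isomorphism over the image $U\subset X$ of the free locus, and we also regard
$U$ as an open subset of $Y$. The complement of the free locus has codimension
at least two in $M$. Put $F=\tau^{-1}(0)$.

Let $Z$ be a resolution of the main component of $Y\times_XM$ that is an
isomorphism over $U$. The projections
$$Y\xleftarrow{\ p\ }Z\xrightarrow{\ r\ }M$$
are proper. Over $U$ the map $p$ is \'etale of degree $|G|$ and $r$ is an
isomorphism. We have $p^*\omega_Y=r^*\omega$.

\begin{lem}\label{lift}
Every invariant polynomial vector field $\xi$ on $M$ induces a regular vector
field $\widetilde\xi$ on $Y$. If $M_0$ is smooth outside the origin, then the
singular locus of $Y_0$ lies in $F$.
\end{lem}

\begin{proof}
The invariant form $\iota_\xi\omega$ defines a form on $U$. It is regular on
$Y$, because it is $|G|^{-1}$ times the trace along $p$ of the regular form
$r^*\iota_\xi\omega$. We define $\widetilde\xi$ by requiring
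$\iota_{\widetilde\xi}\,\omega_Y$ to be this form.

Let $x\in M_0$ be nonzero. The covector $df_x$ is nonzero and invariant under
the stabilizer $G_x$, so $df_x(v)\ne0$ for some $G_x$-invariant vector $v$. By
interpolation along the orbit and averaging, there is an invariant field $\xi$
with $\xi(x)=v$. Then $\widetilde\xi g$ does not vanish on the fiber of $\tau$
over the image of $x$.
\end{proof}

From here until the end of Section~\ref{sec-mon}, we assume that $n\ge3$ and
that $f$ is homogeneous and simple. Let $Z_0$ be the zero fiber of
$g\circ p=f\circ r$, with projections $p_0$ and $r_0$. The varieties $Z$, $Y$
and $M$ are flat over $\Cx$, so $p_0$ and $r_0$ are proper and of finite
Tor-dimension. All functors below are derived. With $\Omega$ the restriction of
the canonical bundle of $Z$ to $Z_0$, the two volume forms give isomorphisms
$$p_0^!\cong\Omega\otimes p_0^*,\qquad r_0^!\cong\Omega\otimes r_0^* .$$
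Crepancy is what makes the same line bundle appear in both formulas. Define
$$\Phi=r_{0*}p_0^*\colon\Dd(Y_0)\to\Dd(M_0),\qquad
\Psi=p_{0*}r_0^!\colon\Dd(M_0)\to\Dd(Y_0).$$
Both functors preserve perfect complexes, so they descend to the categories of
singularities.

\begin{lem}\label{summand}
Every coherent sheaf $\Es$ on $Y_0$ is a direct summand of $\Psi\Phi\Es$.
\end{lem}

\begin{proof}
We first check that $U\cap Y_0$ is dense in $Y_0$. Since $n\ge3$, the
hypersurface $M_0$ has canonical singularities. By inversion of adjunction the
pair $(M,M_0)$ is purely log terminal, and hence so is $(X,M_0/G)$
\cite[5.50 and 5.20]{KM}. A $\tau$-exceptional component of $Y_0$ would have
discrepancy at most $-1$ for this pair, so there is none. This proves density.
The Cartier divisor $Y_0$ is then generically reduced, hence reduced.

The units and counits of adjunction give natural morphisms
\begin{align*}
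\Es&\longrightarrow p_{0*}p_0^*\Es
 \longrightarrow p_{0*}r_0^!r_{0*}p_0^*\Es=\Psi\Phi\Es,\\
\Psi\Phi\Es&\cong p_{0*}(\Omega\otimes r_0^*r_{0*}p_0^*\Es)
 \longrightarrow p_{0*}(\Omega\otimes p_0^*\Es)
 \cong p_{0*}p_0^!\Es\longrightarrow\Es .
\end{align*}
Over $U\cap Y_0$ their composition is pullback followed by trace for an \'etale
cover, that is, multiplication by $|G|$. If $\Es$ is locally free, it is
therefore multiplication by $|G|$ everywhere. Every coherent sheaf on $Y_0$ is
a quotient of a locally free one, because $Y$ is a smooth variety. By
naturality the composition is multiplication by $|G|$ for all $\Es$.
\end{proof}

\begin{prop}\label{ade}
The function $g$ has finitely many critical points. They lie in $F$, and each
is simple with Coxeter number $h$.
\end{prop}

\begin{proof}
Let $\xi$ be the Euler field of $f$. Since $\widetilde\xi g=g$, all critical
points lie on $Y_0$, hence on $F$ by Lemma~\ref{lift}. Thus $\Db_{\Sg}(Y_0)$ is
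Krull-Schmidt by (a).

By (b) and (c), there is an object $T$ such that every object of
$\Dd_{\Sg}(M_0)$ is a summand of a finite sum of copies of $T$. Let $y$ be a
singular point of $Y_0$. The skyscraper sheaf $\Os_y$ is nonzero in
$\Db_{\Sg}(Y_0)$, so it has an indecomposable summand $S_y$. By
Lemma~\ref{summand}, $S_y$ is one of the finitely many indecomposable summands
of $\Psi T$.

Suppose that $S_y\cong S_{y'}$ with $y\ne y'$. Then $S_y$ vanishes on both
$Y_0\setminus\{y\}$ and $Y_0\setminus\{y'\}$. The object $S_y\oplus S_y[1]$
lies in $\Dd_{\Sg}(Y_0)$, being the cone of an idempotent. It is represented by
a complex that is perfect on both open sets, hence perfect. This contradicts
$S_y\ne0$. So there are finitely many critical points.

Fix one of them, $y$. By (e), the germ $g_y$ is weighted homogeneous with some
weights $r_i$. The field $\widetilde\xi$ differs from the corresponding Euler
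field by a field of the form \eqref{koszul}. Hence $\widetilde\xi$ vanishes at
$y$, and its linear part has trace $\sum r_i$. At a zero of a vector field this
trace equals the divergence with respect to any volume form. The divergence of
$\widetilde\xi$ with respect to $\omega_Y$ is the constant $\Tr\xi$, as one
sees on $U$. Therefore
$$n-2\sum r_i=n-2\Tr\xi=1-2/h,$$
and (e) completes the proof.
\end{proof}

\section{Monodromy and orbifold Euler numbers}\label{sec-mon}
There can be up to three simple singularities with a given Coxeter number. To
find out how often each occurs on $Y$, we compute the monodromy.

Let $e$ denote the topological Euler characteristic. For a finite group $H$
acting faithfully on a smooth variety $V$, put
$$e(V,H)=\frac1{|H|}\sum_{ab=ba}e(V^{a,b}),$$
where $V^{a,b}$ is the common fixed locus of $a,b\in H$. Batyrev \cite{Ba}
proved that $e(V,H)$ is the stringy Euler number of the pair formed by $V/H$ and
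its branch divisor. He also proved that the stringy Euler number is unchanged
by proper birational crepant morphisms of pairs.

Let $J=\exp(2\pi i\xi)\in\GL(M)$. It has finite order, preserves $f$ and
commutes with $G$. If $W$ is the fixed subspace of a finite group of symmetries
of $f$ commuting with $\xi$, then $f|_W$ is weighted homogeneous with an
isolated critical point. Put
$$\nu(W)=1-e(W\cap M_1)=(-1)^{\dim W}\mu(f|_W),$$
where $\mu$ is the Milnor number and $\nu(0)=1$. This number is multiplicative
for sums of functions in disjoint variables. For $m\in\Zx$ define
$$\lambda_m(M,G)=\frac1{|G|}\sum_{\substack{a,b\in G\\ ab=ba}}
\nu\bigl(M^{a,\,bJ^m}\bigr).$$
Let $T_y$ be the monodromy on the vanishing cohomology at a critical point $y$
of $g$.

\begin{prop}\label{trace}
For every $m$ we have $(-1)^n\sum_y\Tr T_y^m=\lambda_m(M,G)$.
\end{prop}

\begin{proof}
Since $\tau$ is proper, the field $\widetilde\xi$ is complete. Its flow lifts
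the $\Cx^\times$-action on $X$ defined by a multiple of $\xi$. The lifted action
is algebraic, being both rational and holomorphic. In particular $J$ acts on
$Y$ and on the smooth fiber $Y_1$, which is a crepant resolution of $M_1/G$.
There are no $\Cx^\times$-fixed points outside $F$, so Batyrev's theorem gives
\begin{equation}\label{eF}
e(F)=e(Y)=e(M,G)=\frac1{|G|}\sum_{ab=ba}1 .
\end{equation}

By proper base change, the cohomology $H^*(F,\psi_g\Qx)$ of the nearby cycles
is that of the preimage under $\tau$ of the Milnor fiber at $0\in X$. The
$\Cx^\times$-action identifies it with $H^*(Y_1,\Qx)$, and identifies the
monodromy with the action of $J$. Take Lefschetz numbers in the triangle
$\Qx_F\to\psi_g\Qx|_F\to\phi_g\Qx$. The Lefschetz number of an automorphism of
finite order is the Euler characteristic of its fixed locus, so
\begin{equation}\label{lef}
e\bigl(Y_1^{J^m}\bigr)=e(F)-(-1)^n\sum_y\Tr T_y^m .
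\end{equation}

It remains to compute the left side. Let $A=\langle G,J\rangle/G$. This cyclic
group acts faithfully on $Y_1$. Let $B\subset A$ be a subgroup, with preimage
$G_B\subset\langle G,J\rangle$. The quotient $Y_1/B$ is a variety, since $Y$ is
covered by $\Cx^\times$-invariant affine open sets by Sumihiro's theorem. The
morphism $Y_1/B\to M_1/G_B$ is proper, birational and crepant for the branch
divisors. Hence $e(Y_1,B)=e(M_1,G_B)$, which reads
\begin{equation}\label{sums}
\sum_{\alpha,\beta\in B}e\bigl(Y_1^{\alpha,\beta}\bigr)
=\sum_{\alpha,\beta\in B}E(\alpha,\beta),\qquad
E(\alpha,\beta)=\frac1{|G|}\sum e\bigl(M_1^{a,b}\bigr).
\end{equation}
The last sum runs over the commuting lifts $a,b$ of $\alpha,\beta$.

The group $\GL(2,\Zx)$ acts on commuting pairs without changing the subgroup
they generate, and it is transitive on the generating pairs of a finite cyclic
group. Thus $E(\alpha,\beta)$ depends only on $\langle\alpha,\beta\rangle$, and
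the same is true of $e(Y_1^{\alpha,\beta})$. Induction on $|B|$ in
\eqref{sums} shows that these two numbers are equal. For
$(\alpha,\beta)=(1,J^m)$ we obtain
$$e\bigl(Y_1^{J^m}\bigr)=\frac1{|G|}\sum_{\substack{a,b\in G\\ab=ba}}
e\bigl(M_1^{a,\,bJ^m}\bigr).$$
Substituting this and \eqref{eF} into \eqref{lef} proves the proposition.
\end{proof}

We now return to the notation of Section~\ref{sec-orb} and show that
$\lambda_m$ respects the decomposition in Proposition~\ref{split}. The sign in
the next lemma is familiar from the equivariant K-theory of real
representations, cf.~\cite{Kar}.

\begin{lem}\label{sign}
Let $a,b\in\SO(Q)$ be commuting elements of finite order, with $\dim Q$ even.
Let $\epsilon(a,b)=\pm1$ be the commutator of their lifts to $\Spin(Q)$. Then
$$\epsilon(a,b)=(-1)^{\dim Q^{a,b}}=(-1)^{\dim Q^{a,-b}} .$$
\end{lem}

\begin{proof}
Let $d_{\pm\pm}$ be the dimensions of the joint eigenspaces with eigenvalues
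$(\pm1,\pm1)$. The other joint eigenspaces occur in dual isotropic pairs. Since
$\det a=\det b=1$ and $\dim Q$ is even, the four numbers $d_{\pm\pm}$ have the
same parity. This gives the second equality.

If they are even, then $a$ and $b$ lie in a common maximal torus and their lifts
commute. If they are odd, split off unit vectors $e_{\pm\pm}$, one from each of
the four eigenspaces. The even case applies to the orthogonal complement. On
the span of these vectors, lifts of $a$ and $b$ are $e_{-+}e_{--}$ and
$e_{+-}e_{--}$, which anticommute.
\end{proof}

\begin{prop}\label{add}
For $f=f_0+q_0$ and every $m$ we have
$$\lambda_m(M,G)=\sum_{\rho\in I/\Gamma}\lambda_m(N,\Gamma_\rho),$$
where the right side is formed with the superpotential $u$.
\end{prop}

\begin{proof}
Give $Q_0$ and both copies of $L$ the weight $\frac12$, so that $J$ acts on them
as $-1$. Fixed subspaces in $L\oplus L$ have even dimension, so
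$\lambda_m(M,G)=\lambda_m(N\oplus Q,G)$. By Lemma~\ref{sign} this equals
$$\frac1{|\Gamma|}\sum_{\substack{\alpha,\beta\in\Gamma\\
\alpha\beta=\beta\alpha}}c(\alpha,\beta)\,
\nu\bigl(N^{\alpha,\,\beta J^m}\bigr),\qquad
c(\alpha,\beta)=\frac1{|K|}\sum\epsilon(a,b),$$
where the last sum runs over the commuting lifts $a,b\in G$ of $\alpha,\beta$.

We claim that $c(\alpha,\beta)$ is the number of elements of $I$ fixed by
$\alpha$ and $\beta$. Both numbers are invariant under $\GL(2,\Zx)$, and
$\langle\alpha,\beta\rangle$ is cyclic by Lemma~\ref{gamma}. So we may assume
$\alpha=1$. Let $R$ be the quotient of the group algebra of $\widetilde K$ in
which the nontrivial element of the kernel is set equal to $-1$. It has a basis
indexed by $K$, and conjugation by a lift of $b$ has trace
$\sum_{a\in K,\,ab=ba}\epsilon(a,b)$ on it. Averaging over the lifts $b$ of
$\beta$ gives the trace of $\beta$ on the center of $R$. The center has a basis
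of idempotents indexed by $I$, which proves the claim.

It follows that
$$\lambda_m(M,G)=\sum_{\rho\in I}\frac{|\Gamma_\rho|}{|\Gamma|}\,
\lambda_m(N,\Gamma_\rho),$$
and we collect the terms by orbits.
\end{proof}

\section{McKay correspondence for Landau-Ginzburg models}
We can now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n\ge3$. Indeed, we can replace $M$, $Y$ and $f$ by
$M\times\Cx^2$, $Y\times\Cx^2$ and $f+ab$. This preserves the singular points
and their types, and by (b), (c) and \eqref{complete} it preserves the
categories in question.

Suppose first that $f=f_0+q_0$ as in Lemma~\ref{normal}. For
$\rho\in I/\Gamma$ let $Y_\rho$ be the $\Gamma_\rho$-Hilbert scheme of $N$. Let
$Y'$ be the disjoint union of the $Y_\rho$, and let $g'$ be the function induced
on $Y'$ by $u$. By \eqref{complete}, Proposition~\ref{split} and (d),
\begin{equation}\label{red}
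\Db^G_{\Sg}(M_0)\cong\Db_{\Sg}(Y'_0).
\end{equation}
Proposition~\ref{ade} applies to $Y$ and to each $Y_\rho$. So $g$ and $g'$ have
finitely many critical points, all simple with Coxeter number $h$. Since
$\dim N\equiv n\pmod2$, Propositions~\ref{trace} and~\ref{add} give
$$\sum_y\Tr T_y^m=\sum_{y'}\Tr T_{y'}^m\qquad\text{for all }m,$$
where $y$ and $y'$ run over the critical points of $g$ and $g'$. The total
monodromies therefore have the same eigenvalues with multiplicities. By (e),
each exponent occurs equally often for $g$ and for $g'$.

This determines the types. The exponent $1$ occurs once in every type, so it
counts the critical points. If $h$ is odd or $h\le4$, the only type is
$A_{h-1}$. Otherwise $D_{h/2+1}$ can also occur, as can $E_6$, $E_7$, $E_8$ when
$h=12,18,30$ respectively. Among these types the exponent $2$ occurs only in
$A_{h-1}$, and there once. For $h=12,18,30$ the exponent $3$ occurs once in
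types $A$ and $D$ and not in type $E$. Hence $g$ and $g'$ have the same number
of critical points of each type. The dimensions of $Y$ and $Y'$ have the same
parity, so (b) and (c) give $\Db_{\Sg}(Y_0)\cong\Db_{\Sg}(Y'_0)$. Together with
\eqref{red}, this proves the theorem for $f_0+q_0$.

For a general $f$, let $f^\circ=f\circ\varphi=f_0+q_0$ be given by
Lemma~\ref{normal}, and let $g^\circ$ be the function that $f^\circ$ induces on
$Y$. By \eqref{complete}, the orbifold categories of $f$ and $f^\circ$ are
equivalent. Since $\varphi$ is tangent to the identity, it is the exponential of
an invariant formal vector field vanishing to second order. Truncate this field
at a high degree to obtain an invariant polynomial field $\eta$. Its time one
flow $\varphi_1$ is an equivariant analytic automorphism of the germ $(M,0)$,
and $f\circ\varphi_1-f^\circ$ vanishes to as high an order as we wish.

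By Lemma~\ref{lift} and the properness of $\tau$, the flow lifts to an
automorphism $\widetilde\varphi_1$ of the analytic germ of $Y$ along $F$. Then
$g\circ\widetilde\varphi_1-g^\circ$ lies in a high power of the maximal ideal of
$0\in X$. So $g\circ\widetilde\varphi_1$ and $g^\circ$ have the same critical
points on $F$, and by finite determinacy their germs there are isomorphic. The
singular points of $Y_0$ all lie on $F$ by Lemma~\ref{lift}. The theorem for $f$
now follows from (b) and the theorem for $f^\circ$.
\end{proof}

When $f$ is nondegenerate we have $N_0=0$ and $K=G$, and each $Y_\rho$ is an
affine space with a nondegenerate quadratic form. The proof then gives the
following.

\begin{cor}\label{spin}
Let $G\subset\SO(n,\Cx)$ be finite, let $Y$ be any crepant resolution of
$\Cx^n/G$, and let $g$ be the function induced by $x_1^2+\dots+x_n^2$. Then all
critical points of $g$ are nondegenerate. Their number equals the number of
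irreducible spin representations of the preimage of $G$ in $\Spin(n,\Cx)$.
\end{cor}

We conclude with some examples. For the cyclic group of order $k$ in
$\SO(2,\Cx)$, the fiber $Y_0$ is a chain of $k+1$ curves, with $k$ nodes. For
the icosahedral group in $\SO(3,\Cx)$ there are four nodes, matching the spin
representations of dimensions $2,2,4,6$.

For examples in higher dimensions, let $W=W_1\times\dots\times W_k$ be a product
of $k\ge2$ dihedral groups of order at least six, acting on $(\Cx^2)^k$, and let
$G=W\cap\SL(2k,\Cx)$. This group is not abelian. It preserves no symplectic
form, since the $k$ planes are pairwise non-isomorphic irreducible orthogonal
representations. The quotient $X$ is the double cover of $\prod\Cx^2/W_i$
branched along the pullbacks of the discriminant curves. These curves have
simple singularities. So the canonical resolution of double planes gives
surfaces $S_i\to\Cx^2/W_i$ with smooth branch curves $B_i$, crepant for the
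boundaries $\frac12B_i$. The branch divisor on $\prod S_i$ then has normal
crossings. Blowing up the pairwise intersections of its components one after
another is crepant for the same reason, and makes the branch divisor smooth.
The resulting double cover is a crepant resolution of $X$.
Theorem~\ref{main} and Corollary~\ref{spin} apply to it, and equally to every
other crepant resolution of $X$.

\end{document}
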